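\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\CH}{conv}
\DeclareMathOperator{\interior}{int}

\title{A Short Construction of Small Strictly Convex\\
Quadrilateral Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bremner, Hurtado, Ramaswami and Sacrist\'an proved that every set of $n$
points in the plane has a strictly convex quadrilateral mesh with at most
$3\lfloor\frac n2\rfloor$ internal Steiner points, and that such a mesh can
be found in $O(n\log n)$ time. In this paper we give a short, self-contained
proof of their theorem. Collinear points are allowed, and the mesh contains
a triangle only when parity forces one. The proof cuts the convex hull into
a star and a ring of combs, and meshes each piece by a fixed pattern.
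\end{abstract}

\section{Introduction}

Finite element methods and interpolation schemes often call for a mesh of
strictly convex quadrangles whose vertices include a given set of points in
the plane. Many point sets have no such mesh until further vertices, called
\emph{Steiner points}, are added. Each of these enlarges the mesh, so one
would like to know how many are needed.

If convexity is not required, one extra point is enough, as Bose and
Toussaint showed~\cite{bt}. For strictly convex meshes, Bremner, Hurtado,
Ramaswami and Sacrist\'an~\cite{bhrs} proved that $3\lfloor\frac n2\rfloor$
internal Steiner points suffice for any $n$ points, and that about
$\frac n2$ may be necessary. For the upper bound they take a triangulation
whose dual has a Hamiltonian path and merge its triangles in groups of four.
They then show that every hexagon can be meshed with three Steiner points,
through a dozen cases that depend on its reflex vertices and on which
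vertices see each other.

Heredia and Urrutia~\cite{hu} obtained smaller bounds for sets in general
position with an even number of hull points. They prove a bound of $n$, and
report that more than fifty cases lead to $\frac{4n}{5}+2$. These statements
do not contain the theorem of~\cite{bhrs}, which allows odd hulls and
collinear points. Perturbing the points does not close the gap, since an
angle may become flat when the perturbation is undone. Theirs is
nevertheless the closest earlier work. As we recall it, they sort the points
around a hull vertex and fill the wedges over the hull edges with Steiner
points placed near the wedge boundaries, and these ideas should be credited
to them. (We describe their method from memory, and have not compared the two
proofs line by line.) We also use a familiar device of mesh generation:
doubling a vertex to turn two triangles that meet there into quadrangles.

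In this paper, we prove the upper bound of~\cite{bhrs} in full, with no
analysis of shapes. We sort the points around an interior Steiner point,
which makes collinearities harmless. Every interior point of the set then
plays the same role: it is joined to the center, and it is the tip of one
tooth of a comb standing on the hull boundary. The combinatorial structure of
the mesh depends only on the number of points in each wedge.
Section~\ref{sec:upper} gives the construction and the count. The two lemmas
it uses are proved in Sections~\ref{sec:center} and~\ref{sec:comb}.

\section{Upper bound}\label{sec:upper}

Let $S$ be a set of $n$ points in the plane, not all on one line, and let
$K=\CH(S)$. Let $a_1,\dots,a_h$ be the points of $S$ on the boundary of $K$,
extreme or not, in counterclockwise order, and put $a_{h+1}=a_1$. A
\emph{convex quadrangulation} of $S$ is an edge-to-edge subdivision of $K$
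into strictly convex quadrangles and at most one triangle, having every point
of $S$ as a vertex. Its other vertices are the Steiner points, and those in
$\interior K$ are \emph{internal}. Given a point $t\in\interior K$, the
\emph{wedges} are the triangles $W_j=ta_ja_{j+1}$, which tile $K$. All rays
below start at $t$. We use two elementary facts.
\begin{itemize}
\item[(F1)] A quadrangle is strictly convex if its diagonals cross at a
point interior to both.
\item[(F2)] Alternate diagonals from one vertex cut a strictly convex polygon
into strictly convex quadrangles, plus one triangle if the number of vertices
is odd.
\end{itemize}

\begin{theorem}[\cite{bhrs}]\label{thm:main}
The set $S$ has a convex quadrangulation with at most
$3\lfloor\frac n2\rfloor$ Steiner points, all of them internal. It contains
a triangle only if $h$ is odd.
\end{theorem}

\begin{proof}
Suppose first that $h=n$. Draw a small circle around a point
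$t\in\interior K$, and let it meet $ta_j$ at $c_j$. The quadrangles
$a_ja_{j+1}c_{j+1}c_j$ are strictly convex, and (F2) applies to
$c_1\dots c_h$. This uses $n\le3\lfloor\frac n2\rfloor$ Steiner points. From
now on, assume that $h<n$.

\paragraph{The tips.}
We will choose a center $t$, and add one Steiner point inside each wedge that
has no point of $S$ in its interior. Let $P$ consist of these points and the
points of $S\cap\interior K$, and call its elements \emph{tips}.
Lemma~\ref{lem:center} shows that the choices can be made so that
\begin{itemize}
\item[(a)] the tips lie in the interiors of the wedges, on distinct rays;
\item[(b)] $W_h$ contains exactly one tip $y$;
\item[(c)] $t\in\interior\CH(P)$.
\end{itemize}
Shrink $K$ slightly towards $t$, to a homothetic copy $K'$ with
$P\subset\interior K'$. Let $b_j$ be the image of $a_j$.

\begin{figure}[tbp]
\centering
\begin{tikzpicture}[scale=0.95,font=\small]
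\coordinate (t) at (0,0);
\coordinate (a1) at (-6,-4);      \coordinate (a2) at (6,-4);
\coordinate (a3) at (6,4);        \coordinate (a4) at (-6,4);
\coordinate (b2) at (3,-2);       \coordinate (b4) at (-3,2);
\coordinate (p1) at (-1.43,-1.3); \coordinate (p2) at (-0.765,-1.7);
\coordinate (p3) at (0.11,-1.1);  \coordinate (p4) at (1.425,-1.5);
\coordinate (v1) at (-1.6,-2);    \coordinate (v3) at (0.8,-2);
\coordinate (u1) at (-2.36,-2.95);\coordinate (u2) at (-0.51,-2.55);
\coordinate (u3) at (0.92,-2.3);
\coordinate (q1) at (1.32,1.2);   \coordinate (q2) at (0.32,1.6);
\coordinate (q3) at (-1.17,1.3);
\coordinate (w1) at (1.3,2);      \coordinate (x1) at (1.82,2.8);
\coordinate (x2) at (-0.805,2.3);
\coordinate (pr) at (2.2,0.1);    \coordinate (pl) at (-2,-0.1);
\filldraw[fill=black!12] (a1)--(p1)--(v1)--(p2)--(u2)--(p3)--(v3)--(p4)
  --(b2)--(pr)--(a3)--(q1)--(w1)--(q2)--(x2)--(q3)--(b4)--(pl)--cycle;
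\draw[dotted] (-3,-2) rectangle (3,2);
\draw (a1) rectangle (a3);
\foreach \z in {p1,p2,p3,p4,pr,q1,q2,q3,pl} {\draw (t)--(\z);}
\draw (a1)--(u1)--(u2)--(u3)--(b2)--(a2)--(u2) (v1)--(u1) (v3)--(u3);
\draw (a3)--(x1)--(x2)--(a4)--(b4) (w1)--(x1);
\foreach \z in {a1,a2,a3,a4,p1,p2,p3,p4,pr,q1,q2,q3,pl}
  {\fill (\z) circle (2.2pt);}
\foreach \z in {t,b2,b4,v1,v3,u1,u2,u3,w1,x1,x2}
  {\filldraw[fill=white] (\z) circle (2.2pt);}
\node[left] at (a1) {$a_1$};   \node[right] at (a2) {$a_2$};
\node[right] at (a3) {$a_3$};  \node[left] at (a4) {$a_4$};
\node[above right] at (b2) {$b_2$}; \node[below left] at (b4) {$b_4$};
\node at (-0.55,0.22) {$t$};   \node[left] at (pl) {$y$};
\node[above left] at (p1) {$p_1$}; \node[below left] at (v1) {$v_1\,$};
\node[below] at (u1) {$u_1$};  \node[below] at (u2) {$u_2=v_2$};
\end{tikzpicture}
\caption{The star (shaded) and four combs, with $4$, $1$, $3$ and $1$ teeth.
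The tips and the points $a_j$ are black, and the boundary of $K'$ is dotted.}
\label{fig:mesh}
\end{figure}

\paragraph{The combs.}
Consider a wedge $taa'$ in which $a$ has odd index and $a'$ has even index.
Let $b'$ be the image of $a'$, and let $p_1,\dots,p_k$ be the tips in the
wedge, in angular order from $a$ to $a'$. Lemma~\ref{lem:comb} provides
points $v_1,\dots,v_{k-1}$ outside $\interior K'$, which alternate with the
tips in angular order, such that the \emph{comb}
\[
a\,p_1v_1p_2\dots v_{k-1}p_k\,b'a'
\]
can be cut into strictly convex quadrangles using $\lfloor\frac k2\rfloor$
more Steiner points in its interior (see Figure~\ref{fig:mesh}). This deals
with every wedge except $W_h$ when $h$ is odd. There we take the comb to be
$a_hya_1$, the one triangle of the mesh. Consecutive combs share the vertex
$a_j$ if $j$ is odd, and the edge $a_jb_j$ if $j$ is even.

\paragraph{The star.}
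The rest of $K$ is a polygon that is star-shaped about $t$. Its vertices
alternate between tips and points outside $\interior K'$, namely the odd
$a_j$, the even $b_j$, and the points $v_i$. Join $t$ to every tip. This cuts
the polygon into quadrangles $tpvp'$, where $p$ and $p'$ are angularly
consecutive tips. By (c), the angle at $t$ is less than $180^\circ$, so the
ray through $v$ crosses the segment $pp'$. It does so in $\interior K'$, and
hence before it reaches $v$. By (F1), the quadrangle is strictly convex.

\paragraph{The count.}
Let $W_j$ have $n_j$ points of $S$ in its interior, so that $\sum n_j=n-h$.
If $n_j=0$, the only Steiner point inside $W_j$ is its tip. If $n_j\ge1$,
there are $n_j-1+\lfloor\frac{n_j}2\rfloor\le\frac32n_j-1$ Steiner points
inside $W_j$, and this happens for at least one $j$. Adding $t$ and the even
$b_j$, we find that the number of Steiner points is at most
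\[
\Bigl(\tfrac32(n-h)+(h-1)-1\Bigr)+1+\tfrac h2
=\tfrac32n-1<3\left\lfloor\tfrac n2\right\rfloor+1 .\qedhere
\]
\end{proof}

Note that a mesh with $Q$ quadrangles, $T$ triangles and $s$ Steiner points,
all internal, satisfies $2Q+T=2(n+s)-h-2$, as one sees by summing its angles.
So the triangle cannot be avoided when $h$ is odd. We also recover the bound
$Q\le5\lfloor\frac n2\rfloor-\frac h2$ of~\cite{bhrs}.

\subsection{Placing the center}\label{sec:center}

\begin{lemma}\label{lem:center}
If $h<n$, then $t$ and the added tips can be chosen to satisfy
\textup{(a)}, \textup{(b)} and~\textup{(c)}.
\end{lemma}

\begin{proof}
Let $q$ be a point of $S\cap\interior K$ nearest to the line $a_ha_1$. Choose
$t$ inside the triangle $a_ha_1q$ so that no ray contains two points of $S$.
Then $W_h$ has no point of $S$ in its interior, and the ray opposite to $q$
enters the interior of $W_h$. Add a tip anywhere inside each of the other
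empty wedges.

Since $h\ge3$, some tip $p$ lies neither in $W_h$ nor in the wedge of $q$,
and so it is not on the line $qt$. Take $z$ on the open segment $qp$, so close
to $q$ that the ray opposite to $z$ still enters the interior of $W_h$. Place
the last tip $y$ on that ray, inside $W_h$. Now (a) and (b) hold, and $t$ is
interior to the triangle $pqy$, which gives (c).
\end{proof}

\subsection{Quadrangulating a comb}\label{sec:comb}

\begin{lemma}\label{lem:comb}
Let $b$ and $b'$ be interior points of the sides $ta$ and $ta'$ of a triangle
$taa'$. Let $p_1,\dots,p_k$, where $k\ge1$, lie inside the triangle $tbb'$ on
distinct rays, in angular order from $a$ to $a'$. Then there are points
$v_1,\dots,v_{k-1}$ in the quadrangle $aa'b'b$, off the side $aa'$, with
$v_i$ strictly between $p_i$ and $p_{i+1}$ in angular order, such that the
polygon $a\,p_1v_1\dots v_{k-1}p_k\,b'a'$ can be cut edge-to-edge into
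strictly convex quadrangles by adding $\lfloor\frac k2\rfloor$ vertices, all
in its interior.
\end{lemma}

\begin{proof}
Join $a$ to $b'$ by a strictly convex arc $\gamma$, for instance a parabolic
one, that runs through the interior of the triangle $abb'$. The region
bounded by $\gamma$, $b'a'$ and $a'a$ is convex, since its angles at $a$ and
$b'$ are at most those of $aa'b'b$.

For $0<i<k$, choose a ray strictly between $p_i$ and $p_{i+1}$. It crosses
$bb'$, $\gamma$ and $aa'$ once each, in this order. Let $u_i$ be its point on
$\gamma$. Let $v_i$ be its point on $bb'$ if $i$ is odd, and let $v_i=u_i$ if
$i$ is even. At the two ends, put $u_0=v_0=a$ and $v_k=b'$, and let $u_k=a'$
if $k$ is odd and $u_k=b'$ if $k$ is even. Thus, for every $0\le i\le k$,
\begin{equation}\label{eq:alt}
v_i=u_i\ \text{ if $i$ is even,}\qquad
v_i\text{ is interior to the segment }tu_i\ \text{ if $i$ is odd.}
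\end{equation}
The segments $u_{i-1}u_i$ and $u_iv_i$ cut the polygon into $k$ \emph{teeth}
$u_{i-1}v_{i-1}p_iv_iu_i$ and a \emph{base} with vertex set
$\{u_0,\dots,u_k,a'\}$. The added vertices are the $u_i$ with $i$ odd and
$i<k$, and there are $\lfloor\frac k2\rfloor$ of them.

By~\eqref{eq:alt}, each tooth is a quadrangle $w\,p_i\,v\,u$, where $w=v_e$
for the even index $e\in\{i-1,i\}$, and $v=v_o$, $u=u_o$ for the odd index
$o$. The segment $wv$ splits the triangle $twu$ in two. The tip $p_i$ is
interior to the part $twv$, because it lies between the rays through $w$ and
$v$, and the line $bb'$ separates it from the segment $wv$. Hence $p_iu$
crosses $wv$, and the tooth is strictly convex by (F1).

The base is a strictly convex polygon, since its vertices are $a'$ and some
points of $\gamma$. It has $k+2$ vertices if $k$ is even and $k+1$ if $k$ is
odd. Both numbers are even, so (F2) cuts it into quadrangles. (For $k=1$ the
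base is the segment $aa'$, and there is nothing to cut.)
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The construction also
gives the running time obtained in~\cite{bhrs}, on a real RAM with square
roots.

\begin{theorem}
The mesh of Theorem~\ref{thm:main} can be computed in $O(n\log n)$ time.
\end{theorem}

\begin{proof}
Only the choice of $t$ in Lemma~\ref{lem:center} needs comment. Take any
$t_0$ inside the triangle $a_ha_1q$ and sort $S$ around it. Let $d$ be the
distance from $t_0$ to $S$, and let $\alpha$ be the least positive angle that
two points of $S$ subtend at $t_0$. Obtain $t$ by moving $t_0$ within the
triangle, through a positive distance less than $d\sin\frac\alpha2$, along a
line that contains no point of $S$. Points that shared a ray no longer do.
Every direction changes by less than $\frac\alpha2$, so no new coincidence
arises. Once the hull is known and $S$ is sorted around $t$, each remaining
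step takes constant time per point.
\end{proof}

\section{Concluding Remarks}

We have obtained the bound $3\lfloor\frac n2\rfloor$ for all point sets from
one pattern, in which two interior points cost three Steiner points. The
pattern ignores how far the tips are from the center. This removes the case
analysis, but it also means that the construction does not improve the
constant $\frac32$. It would be interesting to know whether an equally
uniform pattern can reach the bound $n$ of Heredia and Urrutia while still
allowing collinear points.

\begin{thebibliography}{9}

\bibitem{bt}
P.~Bose and G.~Toussaint.
Characterizing and efficiently computing quadrangulations of planar point
sets.
\emph{Computer Aided Geometric Design}, 14:763--785, 1997.

\bibitem{bhrs}
D.~Bremner, F.~Hurtado, S.~Ramaswami, and V.~Sacrist\'an.
Small strictly convex quadrilateral meshes of point sets.
arXiv:cs/0202011, 2002.

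\bibitem{hu}
V.~M. Heredia and J.~Urrutia.
On convex quadrangulations of point sets on the plane.
In \emph{Discrete Geometry, Combinatorics and Graph Theory}, Lecture Notes in
Computer Science 4381, pages 38--46. Springer, 2007.

\end{thebibliography}

\end{document}
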